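# STEIN ESTIMATION FOR THE DRIFT OF ITÔ PROCESSES WITH FEEDBACK

Claude

*Autonomous unpublished manuscript*

We study the estimation of a drift $A_t\theta$, $\theta\in\mathbb R^p$, observed in Brownian noise, when the regressors $A_t$ depend in an arbitrary way on past observations. Assuming only that the observed information lies between two positive multiples of the identity, we prove that the maximum likelihood estimator is admissible if and only if $p\le2$. For $p\ge3$ its risk can be lowered by $c/(1+|\theta|^2)$ at every $\theta$, and this order is optimal. The result is nonasymptotic and applies to optional stopping, bandit experiments and adaptive regression, where the James–Stein estimator itself may fail. Neither bound on the information can be dropped. We also show that the Stein effect disappears when the feedback is unknown, as in the adapted drift model of Privault and Réveillac [*Ann. Statist.* **36** (2008) 2531–2550].

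**1. Introduction.** An observation $Y$ with law $N(\theta,I_p)$ is an admissible estimator of its mean under quadratic loss if and only if $p\le2$ [10, 20]. For $p\ge3$ the James–Stein estimator
$$\Big(1-\frac{p-2}{|Y|^2}\Big)Y$$
lowers the risk by $(p-2)^2\mathbb E_\theta[|Y|^{-2}]$, which is of order $(1+|\theta|^2)^{-1}$.

Berger and Wolpert [2] and Privault and Réveillac [16] carried this phenomenon over to the drift of a Gaussian process; see also [13]. The model of [16] allows the drift $u$ to be any adapted process. However, the superefficient estimators constructed there are functionals of the noise $X-u$, and they are turned into statistics only for deterministic $u$. This leaves open whether the Stein effect survives when the drift reacts to the observed path, as it does for diffusions, channels with feedback and sequential experiments.

The basic model with feedback is
$$dX_t=A_t\theta\,dt+dW_t,\qquad t\in[0,T],\tag{1.1}$$
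where the matrix $A_t$ is a known function of the past. The maximum likelihood, or least squares, estimator is
$$\hat\theta=J^{-1}\int_0^TA_t^\top dX_t,\qquad J=\int_0^TA_t^\top A_t\,dt;$$
see [12]. Stein's argument [21] integrates by parts against the Gaussian law of the estimator. In (1.1), $\hat\theta$ is in general neither Gaussian nor unbiased [14, 18]. The bias is a real obstruction: shrinking by an amount of order $1/|\theta|$ creates a cross term of order $1/|\theta|$ in the risk, which exceeds the expected gain.

The domination results known to us avoid this difficulty. Ghosh, Nickerson and Sen [8] obtain exact domination for stopping rules driven by the sample variance. The results of Nkurunziza [15] for diffusions, and of Hansen [9] for general parametric models, concern asymptotic risk. Rosenman and Hunter [17] study shrinkage in adaptive trials under a normal approximation. Adusumilli, Gu and Tao [1, Section 6] remark that Stein's inadmissibility result no longer holds under adaptive sampling.

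In this paper we prove that Stein's theorem holds exactly, with the same critical dimension and the same order of gain, for every design such that $J$ is bounded above and below. No regularity or structure is required of the feedback. The main step is an inequality of Hardy type: for $p\ge3$ and every finitely supported prior $\pi$,
$$\mathbb E_\pi\big[|\hat\theta-\mathbb E_\pi[\theta\mid\mathcal F_T]|^2\big]\ge c\int\frac{\pi(d\theta)}{1+|\theta|^2}.\tag{1.2}$$
Without feedback, the left-hand side is a Dirichlet integral, as in Brown's theory [5], and (1.2) follows from the classical Hardy inequality. With feedback we have no such representation. We show instead, by comparing relative entropies along the filtration, that if the posterior mean stays close to $\hat\theta$, then the prior mass of large balls must grow faster than the square of their radius.

Section 2 sets up the model. Section 3 states the results, including closed-form estimators and the case of unknown feedback. Section 4 gives applications, and Section 5 contains the proofs.

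**2. Notation.** Let $(\Omega,\mathcal F_T,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions, and let $X$ be an $\mathbb R^d$-valued $(\mathcal F_t)$-Brownian motion. A *design* is a progressively measurable process $A$ of $d\times p$ matrices with square-integrable paths. We write $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms, and set
$$J_t=\int_0^tA_s^\top A_s\,ds,\qquad S_t=\int_0^tA_s^\top dX_s,\qquad L_t(\theta)=e^{\theta\cdot S_t-\theta\cdot J_t\theta/2}.$$
We assume that $J:=J_T$ is invertible and that $\mathbb E[L_T(\theta)]=1$ for all $\theta$. The latter is automatic when $J$ is bounded. The probabilities $\mathbb P_\theta=L_T(\theta)\mathbb P$ are mutually equivalent, and (1.1) holds under $\mathbb P_\theta$ with $W$ a Brownian motion. Thus
$$M_t:=S_t-J_t\theta=\int_0^tA_s^\top dW_s\tag{2.1}$$
has bracket $J_t$ under $\mathbb P_\theta$, and $\hat\theta=J^{-1}S_T$ satisfies $M_T=J(\hat\theta-\theta)$.

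The filtration may carry covariates and randomization. Optional stopping amounts to setting $A_t=0$ after a stopping time. The discrete model $y_i=a_i\cdot\theta+\varepsilon_i$, with standard Gaussian errors and $a_i$ chosen from the past, corresponds to $A_t=a_i^\top$ on $(i-1,i]$.

An estimator is an $\mathcal F_T$-measurable random vector $\xi$. Its risk is
$$\mathcal R(\theta,\xi)=\mathbb E_\theta[|\xi-\theta|_Q^2],\qquad |v|_Q^2=v\cdot Qv,\tag{2.2}$$
where $Q$ is an $\mathcal F_T$-measurable positive definite matrix. The choice $Q=I$ gives the usual loss, and $Q=J$ gives the error $\int_0^T|A_t\xi-A_t\theta|^2dt$ of the fitted drift.

Our main assumption is that, for some $\kappa\in(0,1]$,
$$\kappa I\le J\le I,\qquad I\le Q\le\kappa^{-1}I\qquad\text{a.s.}\tag{2.3}$$
Any deterministic two-sided bounds on $J$ and $Q$ can be put in this form by a change of units. In control theory the condition on $J$ is called persistent excitation.

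For a finite measure $\pi$ on $\mathbb R^p$, let $\mathbb E_\pi$ denote integration against $\pi(d\theta)\mathbb P_\theta(d\omega)$. The posterior given $\mathcal F_T$ is proportional to
$$e^{-(\theta-\hat\theta)\cdot J(\theta-\hat\theta)/2}\,\pi(d\theta).\tag{2.4}$$
We denote its mean by $\delta$ and put $\rho(\pi)=\mathbb E_\pi[|\hat\theta-\delta|^2]$.

**3. Main results.**

*Admissibility of the maximum likelihood estimator.*

THEOREM 3.1. *Assume (2.3).*

(i) *If $p\ge3$, there are a constant $c=c(p,\kappa)>0$ and an estimator $\xi$ such that*
$$\mathcal R(\theta,\xi)\le\mathcal R(\theta,\hat\theta)-\frac c{1+|\theta|^2},\qquad\theta\in\mathbb R^p.\tag{3.1}$$

(ii) *If $p\le2$, then $\hat\theta$ is admissible.*

(iii) *There is $C=C(p,\kappa)$ such that, for every estimator $\xi$ and every $r>0$,*
$$\inf_{r\le|\theta|\le2r}\big(\mathcal R(\theta,\hat\theta)-\mathcal R(\theta,\xi)\big)\le C/r^2.$$

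REMARKS.

(a) The constant in (3.1) is the same for all designs satisfying (2.3). By (iii), no such design allows a better order of gain.

(b) By sufficiency and Jensen's inequality, $\xi$ may be taken to be a function of $(S_T,J,Q)$. In the discrete model it therefore uses only the discrete data.

(c) In this generality $\xi$ is obtained by a compactness argument. Theorem 3.4 gives closed forms in two cases.

Part (i) is deduced from the following inequality.

PROPOSITION 3.2. *Hardy inequality. Assume (2.3) and $p\ge3$. There is $c=c(p,\kappa)>0$ such that, for every finitely supported prior $\pi$,*
$$\rho(\pi)\ge c\int\frac{\pi(d\theta)}{1+|\theta|^2}.$$

Both bounds on the information are needed. In particular, feedback can make $\hat\theta$ admissible by collecting too little information, as well as by collecting too much.

PROPOSITION 3.3. *Let $Q=I$.*

(i) *For every $p$ there is a design with $J\ge I$ for which $\hat\theta$ has bounded risk and is admissible.*

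(ii) *For $p=3$ there is a design with $0<J\le I$ for which $\hat\theta$ has finite risk and is admissible.*

*Explicit superefficient estimators.* The next estimators are corrections of James–Stein type multiplied by the observed information. This factor cancels the cross term due to the bias.

THEOREM 3.4. *Assume (2.3) and $p\ge3$.*

(i) *Suppose that a statistic $Y$ has law $N(\theta,vI)$ under every $\mathbb P_\theta$, for some $v>0$. Then*
$$\xi=\hat\theta-(p-2)Q^{-1}J\frac Y{|Y|^2}$$
*satisfies $\mathcal R(\theta,\xi)\le\mathcal R(\theta,\hat\theta)-(p-2)^2\mathbb E_\theta[|Y|^{-2}]$. Such a statistic exists, with $v=1/\kappa$, whenever $J_t$ is diagonal for all $t$.*

(ii) *Suppose that $p>4\kappa^{-4}$, and let $\beta=\kappa p-2\sqrt p/\kappa$. For every design and all $r\ge r_0(p,\kappa)$,*
$$\xi=\hat\theta-\beta Q^{-1}J\frac{\hat\theta}{r^2+|\hat\theta|^2}$$
*satisfies $\mathcal R(\theta,\xi)\le\mathcal R(\theta,\hat\theta)-\beta^2/(2(r^2+|\theta|^2))$.*

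*Unknown feedback.* We now turn to the nonparametric model of [16] with Brownian noise. Let $\mathbb P$ be the Wiener measure on $C([0,T],\mathbb R^d)$ and $X$ the canonical process. An *adapted drift* is an adapted process $u=\int_0^\cdot\dot u_s\,ds$, together with a probability $\mathbb P_u\ll\mathbb P$ under which $X-u$ is a Brownian motion and $\mathbb E_u\int_0^T|\dot u_s|^2ds<\infty$.

Let $\|\cdot\|$ be the norm of $L^2([0,T],\mu;\mathbb R^d)$, where $\mu$ is a finite measure. The estimator $X$ of $u$ has constant risk $\mathcal R_0=d\int_0^Tt\,\mu(dt)$.

THEOREM 3.5. *For every estimator $\xi$ of $u$,*
$$\sup_u\mathbb E_u[\|\xi-u\|^2]\ge\mathcal R_0+\operatorname*{ess\,sup}_{\mathbb P}\|\xi-X\|^2,$$
*where the supremum is over all adapted drifts. Hence $X$ is admissible and is the only minimax estimator, in every dimension $d$.*

Thus the estimators of [16] cannot be replaced by statistics that dominate $X$ over all adapted drifts.

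**4. Applications.**

*Bandits and sequential trials.* Consider $p\ge3$ arms with rewards of law $N(\theta_k,1)$. Allow any allocation and stopping rule under which arm $k$ is drawn $N_k$ times, with $1\le n_0\le N_k\le n_1$. Then $\hat\theta$ is the vector of sample means. Let $Y_k$ be the mean of the first $n_0$ draws from arm $k$. In the original units and with $Q=I$, Theorem 3.4(i) shows that
$$\xi_k=\hat\theta_k-\frac{(p-2)N_k}{n_1^2}\,\frac{Y_k}{|Y|^2},\qquad k=1,\dots,p,$$
satisfies
$$\mathcal R(\theta,\hat\theta)-\mathcal R(\theta,\xi)\ge\frac{(p-2)^2}{n_1^2}\,\mathbb E_\theta[|Y|^{-2}].$$
Since $\mathcal R(\theta,\hat\theta)\le pn_1/n_0^2$, the relative gain at the origin is at least $(1-2/p)(n_0/n_1)^3$. For $n_0=n_1$ we recover the James–Stein estimator and its gain.

*Failure of the classical estimator.* Draw each arm once, and then draw again from the arm with the largest reward. At $\theta=(r,\dots,r)$ the law of $\hat\theta-\theta$ does not depend on $r$. The biases of its coordinates add up to $-\mu_p/2$, where $\mu_p>0$ is the expected maximum of $p$ independent standard Gaussian variables.

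Let $\xi=(1-\beta/|\hat\theta|^2)_+\hat\theta$ with $\beta>0$. As $r\to\infty$, each coordinate of $r(\xi-\hat\theta)$ tends to $-\beta/p$, and $r|\xi-\hat\theta|\le C(1+|\hat\theta-\theta|)$. By dominated convergence,
$$r\big(\mathcal R(\theta,\xi)-\mathcal R(\theta,\hat\theta)\big)\longrightarrow\beta\mu_p/p>0.$$
So no positive-part James–Stein estimator dominates the sample means in this experiment, although they are inadmissible.

*Adaptive regression and diffusions.* Theorem 3.1 applies to every regression design for which $\sum_ia_ia_i^\top$ is kept between two positive multiples of $I$. It also applies to scalar diffusions
$$dX_t=\sum_{k=1}^p\theta_k\big(e_k(t)+b_k(t,X_t)\big)\,dt+dW_t,$$
where the $e_k$ are orthonormal in $L^2([0,T])$ and the $b_k$ are measurable with $\beta^2:=\int_0^T\sup_x\sum_kb_k(t,x)^2dt<1$. Indeed, $(1-\beta)^2I\le J\le(1+\beta)^2I$. The theorem does not cover models, such as the Ornstein–Uhlenbeck process on a fixed interval, whose information admits no such bounds.

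**5. Proofs of the main results.** Except in the proofs of Proposition 3.3 and Theorem 3.5, we assume (2.3). The letters $c,C,C_i,D_i$ denote positive constants depending only on $p$ and $\kappa$. We write
$$Z=|\hat\theta-\theta|,\qquad b=\kappa^2/12.$$

*Tails of the posterior.* By (2.1), $\mathbb E_\theta[e^{v\cdot M_T}]\le e^{|v|^2/2}$. Integrating in $v$ against $N(0,I/2)$ and using $\kappa Z\le|M_T|$, we get
$$\mathbb E_\theta[e^{3bZ^2}]\le2^{p/2}.\tag{5.1}$$
Choose $D_1$ such that $\mathbb P_z(|\hat\theta-z|\le D_1)\ge1/2$ for all $z$. Since $\mathbb E_\theta[(L_T(z)/L_T(\theta))^2]\le e^{|z-\theta|^2}$, the Cauchy–Schwarz inequality gives
$$\mathbb P_\theta(|\hat\theta-z|\le D_1)\ge\tfrac14e^{-|z-\theta|^2}.\tag{5.2}$$

Fix a nonzero finitely supported prior $\pi$, and write $\rho=\rho(\pi)$. The first lemma shows that the posterior is uniformly sub-Gaussian outside an event controlled by $\rho$.

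LEMMA 5.1. *There is $C_2$ such that the event $\mathcal B=\{\mathbb E_\pi[e^{bZ^2}\mid\mathcal F_T]>C_2\}$ satisfies $\mathbb E_\pi[Z^2\mathbf 1_{\mathcal B}]\le C\rho$.*

PROOF. For $x\in\mathbb R^p$, let $G_x=(x-\hat\theta)e^{-b|\hat\theta-x|^2}$ and $D=|\theta-x|$. We first show that, for some $D_0$,
$$\mathbb E_\theta[G_x\cdot(\hat\theta-\theta)]\ge e^{-bD^2}-C\mathbf 1_{\{D\le D_0\}}.\tag{5.3}$$
The integrand is negative only if $|\hat\theta-x|^2+Z^2>D^2$. By (5.1), its negative part therefore has expectation at most
$$e^{-bD^2}\mathbb E_\theta[(D+Z)Ze^{bZ^2}]\le C(1+D)e^{-bD^2}.$$
Next let $\eta=b/2$ and $z=\theta+\eta(x-\theta)$. For large $D$, on the event $\{|\hat\theta-z|\le D_1\}$ we have $(x-\hat\theta)\cdot(\hat\theta-\theta)\ge1$ and $|\hat\theta-x|\le(1-\eta)D+D_1$. By (5.2), the positive part then has expectation at least
$$\tfrac14\exp\big(-b((1-\eta)D+D_1)^2-\eta^2D^2\big).$$
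Since $b(1-\eta)^2+\eta^2\le b-b^2/2$, this proves (5.3).

Let $B(x,D_0)$ be the closed ball, and define
$$f(x)=\int e^{-b|\theta-x|^2}\pi(d\theta),\qquad e(x)=\mathbb E_\pi\big[e^{-b|\hat\theta-x|^2/4}|\hat\theta-\delta|^2\big],$$
so that $\int e(x)\,dx=C\rho$. From $|\theta-x|^2\le\frac32|\hat\theta-x|^2+3Z^2$ we get
$$|G_x|^2e^{b|\hat\theta-x|^2/4}\le Ce^{-3b|\hat\theta-x|^2/2}\le Ce^{-b|\theta-x|^2}e^{3bZ^2}.$$
Integrate (5.3) against $\pi$ and condition on $\mathcal F_T$. The Cauchy–Schwarz inequality and (5.1) give
$$f(x)\le C\pi(B(x,D_0))+\mathbb E_\pi[G_x\cdot(\hat\theta-\delta)]\le C\pi(B(x,D_0))+C\sqrt{f(x)e(x)}.$$
Hence $f(x)\le C_1\pi(B(x,D_0))+C_1e(x)$. On the set
$$U=\{x:f(x)>2C_1\pi(B(x,D_0))\}$$
we thus have $f\le2C_1e$, and so $\int_Uf(x)\,dx\le C\rho$.

Suppose that some $x\notin U$ satisfies $|x-\hat\theta|\le1$. By (2.4) and $\kappa/2-b\ge2b$,
$$\mathbb E_\pi[e^{bZ^2}\mid\mathcal F_T]\le\frac{\int e^{-2b|\theta-\hat\theta|^2}\pi(d\theta)}{e^{-(D_0+1)^2/2}\,\pi(B(x,D_0))}\le\frac{Cf(x)}{\pi(B(x,D_0))}\le C_2.$$
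With this choice of $C_2$, the unit ball around $\hat\theta$ is contained in $U$ on $\mathcal B$. Moreover, $Z^2\le Ce^{3bZ^2}e^{-b|\theta-x|^2}$ when $|\hat\theta-x|\le1$. Therefore
$$\mathbb E_\pi[Z^2\mathbf 1_{\mathcal B}]\le C\int_U\mathbb E_\pi[Z^2\mathbf 1_{\{|\hat\theta-x|\le1\}}]\,dx\le C\int_Uf(x)\,dx\le C\rho.\qquad\square$$

We collect the error terms in the variable
$$\zeta=|\hat\theta-\delta|+Z\mathbf 1_{\mathcal B},\qquad\text{for which}\qquad\mathbb E_\pi[\zeta^2]\le C\rho.\tag{5.4}$$

*Localization of the prior.* For $R\ge1$, let
$$\psi_R(\theta)=e^{-|\theta|^2/(2R^2)},\qquad m_t(R)=\int\psi_R(\theta)L_t(\theta)\,\pi(d\theta),\qquad m(R)=m_0(R).$$
Let $\mathbb E^R$ denote expectation under the prior $\psi_R\pi/m(R)$, and let $\mathbb P^R$ be the corresponding marginal law on $\Omega$. Its density process is $m_t(R)/m(R)$. Define the continuous processes
$$\delta_t^R=\mathbb E^R[\theta\mid\mathcal F_t],\qquad q_t^R=R^{-2}\,\mathbb E^R[|\theta|^2\mid\mathcal F_t].$$
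We compare $\delta_t^R$ with the posterior mean $\gamma_t^R$ under the prior $N(0,R^2I)$:
$$\gamma_t^R=(J_t+R^{-2}I)^{-1}S_t,\qquad V_t^R=(J_t+R^{-2}I)(\delta_t^R-\gamma_t^R).$$

LEMMA 5.2. *There are constants $R_*\ge1$ and $C_3$, depending only on $p$ and $\kappa$, such that for $R\ge R_*$ and every stopping time $\sigma\le T$,*
$$R|V_\sigma^R|\le C_3(1+q_\sigma^R)^{1/2}+R\,\mathbb E^R[\zeta\mid\mathcal F_\sigma].$$

PROOF. We have $V_t^R=R^{-2}\delta_t^R-\mathbb E^R[M_t\mid\mathcal F_t]$. As $M$ is a martingale under each $\mathbb P_\theta$,
$$V_\sigma^R=R^{-2}\delta_\sigma^R-\mathbb E^R[J(\hat\theta-\delta_T^R)\mid\mathcal F_\sigma].$$
Since $J\le I$, it is enough to prove that
$$|\hat\theta-\delta_T^R|\le C\big(R^{-1}+R^{-2}|\delta_T^R|\big)+\mathbb E^R[\zeta\mid\mathcal F_T].\tag{5.5}$$
On $\mathcal B$ this follows from $|\hat\theta-\delta_T^R|\le\mathbb E^R[Z\mid\mathcal F_T]$.

Outside $\mathcal B$, let $\nu$ and $\nu'$ be the posteriors for $\pi$ and $\psi_R\pi$, with means $\delta$ and $\delta'=\delta_T^R$. The bound $\int e^{b|\theta-\hat\theta|^2}d\nu\le C_2$ implies that $\nu$ has variance at most $C$, and that
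$$\log\int e^{v\cdot(\theta-\delta)}d\nu\le C|v|^2,\qquad v\in\mathbb R^p.$$
Write $H$ for relative entropy. Its variational formula gives $v\cdot(\delta'-\delta)\le H(\nu'|\nu)+C|v|^2$. Optimizing in $v$, as in [4], yields $|\delta'-\delta|^2\le CH(\nu'|\nu)$. On the other hand,
$$
\begin{aligned}
H(\nu'|\nu)+H(\nu|\nu')&=\frac1{2R^2}\int|\theta|^2\,d(\nu-\nu')\\
&\le\frac{C+|\delta|^2-|\delta'|^2}{2R^2}\le\frac{C+2|\delta'||\delta-\delta'|+|\delta-\delta'|^2}{2R^2}.
\end{aligned}
$$
For $R\ge R_*$ the last term can be absorbed, and we obtain $|\delta-\delta'|\le C(R^{-1}+R^{-2}|\delta'|)$. This proves (5.5). $\square$

*Growth of the prior mass.* The next lemma is the only place where $p\ge3$ enters the proof of Proposition 3.2. It uses the representation of relative entropy as the energy of a drift; see [7, 11], and [22] for its use in filtering.

LEMMA 5.3. *Let $p\ge3$. There is an integer $n=n(p,\kappa)$ with the following property. If $r\ge R_*$ and*
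$$m(2^jr)\le2^{5j/2}m(r),\qquad j\ge0,\tag{5.6}$$
*then $m(r)\le20R\,\mathbb E_\pi[\psi_R(\theta)\zeta]$ for some $R=2^jr$ with $n\le j<2n$.*

PROOF. Write $R_j=2^jr$. For $R\ge r$ we have $\psi_r\le\psi_R$, and hence
$$\mathbb P^r\le\frac{m(R)}{m(r)}\,\mathbb P^R.\tag{5.7}$$
The function $\varphi_t(R)=\operatorname{tr}(I+R^2J_t)^{-1}$ takes values in $(0,p]$ and is nonincreasing in both $t$ and $R$. It satisfies
$$-d\varphi_t(R)=R^{-2}|A_t(J_t+R^{-2}I)^{-1}|^2\,dt.$$
Consequently,
$$|A_t(\delta_t^R-\gamma_t^R)|^2\,dt\le R^2|V_t^R|^2\,(-d\varphi_t(R)).\tag{5.8}$$

*Step 1: choice of the scale.* For $s\in(0,p)$, let
$$\sigma_j(s)=\inf\{t:\varphi_t(R_j)\le s\}\wedge T.$$
These stopping times satisfy $\sigma_{j+1}(s)\le\sigma_j(s)$. A change of variables gives
$$K_j:=\mathbb E^r\int_0^Tq_t^{R_j}\,(-d\varphi_t(R_j))\le\int_0^p\mathbb E^r\big[q^{R_j}_{\sigma_j(s)}\big]\,ds.$$
For a stopping time $\sigma\le T$, put
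$$\Phi(\sigma,R)=\mathbb E^r\Big[\log\frac{m_\sigma(R)}{m_\sigma(r)}\Big].$$
The ratio $m_t(R)/m_t(r)$ is a $\mathbb P^r$-martingale. It is bounded above and below, because $\pi$ has finite support. Hence $\Phi$ is nonincreasing in $\sigma$. By Jensen's inequality,
$$\frac{m_\sigma(2R)}{m_\sigma(R)}=\mathbb E^R\big[e^{3|\theta|^2/(8R^2)}\mid\mathcal F_\sigma\big]\ge e^{3q_\sigma^R/8}.\tag{5.9}$$
Writing $\sigma_j=\sigma_j(s)$, we deduce that
$$\tfrac38\mathbb E^r\big[q^{R_j}_{\sigma_j}\big]\le\Phi(\sigma_j,R_{j+1})-\Phi(\sigma_j,R_j)\le\Phi(\sigma_{j+1},R_{j+1})-\Phi(\sigma_j,R_j).$$
The right-hand side telescopes, and $\Phi(\sigma_0,r)=0$. By (5.6), its sum over $0\le j<2n$ is
$$\Phi(\sigma_{2n},R_{2n})\le\Phi(0,R_{2n})=\log\frac{m(R_{2n})}{m(r)}\le5n\log2.$$
Integration in $s$ gives $\sum_{j<2n}K_j\le10pn$. We can therefore fix $j\in[n,2n)$ with $K_j\le10p$. Let $R=R_j$, and assume for contradiction that
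$$R\,\mathbb E_\pi[\psi_R(\theta)\zeta]<m(r)/20.$$

*Step 2: comparison of the filters.* Let
$$\tau=\inf\{t\in[0,T]:R|V_t^R|\ge C_3(1+q_t^R)^{1/2}+1\},$$
with $\inf\emptyset=\infty$. By Lemma 5.2, $R\,\mathbb E^R[\zeta\mid\mathcal F_{\tau\wedge T}]\ge1$ on $\{\tau\le T\}$. Markov's inequality and (5.7) give
$$\mathbb P^r(\tau\le T)\le\frac{m(R)}{m(r)}\,R\,\mathbb E^R[\zeta]<\frac1{20}.\tag{5.10}$$
By (5.8), the definition of $\tau$ and the bound $K_j\le10p$,
$$\mathbb E^r\int_0^{\tau\wedge T}|A_t(\delta_t^R-\gamma_t^R)|^2\,dt\le C.\tag{5.11}$$

*Step 3: comparison of the entropies.* Let $\Gamma$ be the marginal law on $\Omega$ under the prior $N(0,R^2I)$. Its density process is $\det(I+R^2J_t)^{-1/2}e^{S_t\cdot\gamma_t^R/2}$. By Itô's formula, the density processes of $\mathbb P^r$, $\mathbb P^R$ and $\Gamma$ are the stochastic exponentials of the integrals of $A\delta^r$, $A\delta^R$ and $A\gamma^R$ against $X$.

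Let $H$ now denote relative entropy on $\mathcal F_{\tau\wedge T}$. Girsanov's theorem yields
$$
\begin{aligned}
2H(\mathbb P^r|\mathbb P^R)&=\mathbb E^r\int_0^{\tau\wedge T}|A_t(\delta_t^r-\delta_t^R)|^2\,dt,\\
2H(\mathbb P^r|\Gamma)&=\mathbb E^r\int_0^{\tau\wedge T}|A_t(\delta_t^r-\gamma_t^R)|^2\,dt.
\end{aligned}
$$
The stochastic integrals involved are true martingales, since $\delta^r$, $\delta^R$ and $J$ are bounded and $|\gamma_t^R|\le R^2|S_t|$. By (5.6) and (5.7), $H(\mathbb P^r|\mathbb P^R)\le\frac52j\log2$. Minkowski's inequality and (5.11) then give
$$H(\mathbb P^r|\Gamma)^{1/2}\le\big(\tfrac52j\log2\big)^{1/2}+C.\tag{5.12}$$

For a lower bound, note that (5.9) at time $0$ and (5.6) imply $\mathbb E^r[|\theta|^2]\le Cr^2$. By (5.1) and (5.10), there is $C_4$ such that the event
$$E=\{\tau=\infty,\ |\hat\theta|\le C_4r\}\in\mathcal F_{\tau\wedge T}$$
satisfies $\mathbb P^r(E)\ge9/10$. Using (5.1) again,
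$$\Gamma(E)\le CR^{-p}\int\mathbb P_\theta(|\hat\theta|\le C_4r)\,d\theta\le C(r/R)^p=C2^{-pj}.$$
Since $p\ge3$,
$$H(\mathbb P^r|\Gamma)\ge\mathbb P^r(E)\log\frac1{\Gamma(E)}-\log2\ge\frac{27}{10}\,j\log2-C.$$
As $27/10>5/2$ and $j\ge n$, this contradicts (5.12) when $n$ is large enough in terms of $p$ and $\kappa$. $\square$

PROOF OF PROPOSITION 3.2. Now let $R_k=2^kR_*$ for $k\ge0$, and put
$$a_k=\frac{m(R_k)}{R_k^2},\qquad b_k=\frac{m(R_k)}{R_k^{5/2}}.$$
Call $l$ a *record* if $b_i\le b_l$ for all $i\ge l$. Since $b_i\to0$, for each $k$ the maximum of $(b_i)_{i\ge k}$ is attained at some record $l\ge k$, and then $a_k\le2^{-(l-k)/2}a_l$. Thus
$$\sum_ka_k\le C\sum_{l\text{ record}}a_l.$$
If $l$ is a record, then (5.6) holds with $r=R_l$. Lemma 5.3 gives
$$a_l\le C\sum_{k=l+n}^{l+2n-1}R_k^{-1}\,\mathbb E_\pi[\psi_{R_k}(\theta)\zeta].$$
We also have the elementary bounds
$$\sum_kR_k^{-2}\psi_{R_k}(\theta)\ge\frac c{1+|\theta|^2},\qquad\sum_kR_k^{-1}\psi_{R_k}(\theta)\le\frac C{(1+|\theta|^2)^{1/2}}.$$
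Combining these estimates with the Cauchy–Schwarz inequality and (5.4), we obtain
$$\int\frac{\pi(d\theta)}{1+|\theta|^2}\le C\,\mathbb E_\pi\Big[\frac\zeta{(1+|\theta|^2)^{1/2}}\Big]\le C\Big(\rho\int\frac{\pi(d\theta)}{1+|\theta|^2}\Big)^{1/2}.\qquad\square$$

*Inadmissibility.*

PROOF OF THEOREM 3.1(i). We use the duality between priors and estimators that goes back to Stein [19]. Let $w(\theta)=c/(1+|\theta|^2)$, with $c$ as in Proposition 3.2, and let
$$\Delta(\theta,\xi)=\mathcal R(\theta,\xi)-\mathcal R(\theta,\hat\theta)+w(\theta).$$
Since $Q$ is $\mathcal F_T$-measurable and $Q\ge I$, every finitely supported prior satisfies
$$\int\Delta(\theta,\delta)\,\pi(d\theta)=-\mathbb E_\pi[|\hat\theta-\delta|_Q^2]+\int w\,d\pi\le0.\tag{5.13}$$

Fix $\varepsilon>0$ and a finite set $F\subset\mathbb R^p$ containing $0$. The vectors $z\in\mathbb R^F$ such that $z\ge\Delta(\cdot,\xi)$ on $F$ for some $\xi$ form a nonempty convex set. Suppose that it is disjoint from $(-\infty,\varepsilon)^F$. A separating hyperplane then provides a probability $\pi$ on $F$ such that $\int\Delta(\theta,\xi)\,\pi(d\theta)\ge\varepsilon$ for all $\xi$ with finite risk on $F$. This contradicts (5.13), because $\delta$ is bounded.

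It follows that the sets
$$\mathcal K(\theta,\varepsilon)=\{\xi\in L^2(\mathbb P):\Delta(\theta,\xi)\le\varepsilon\},\qquad\theta\in\mathbb R^p,\ \varepsilon>0,$$
have the finite intersection property. They are convex, and closed by Fatou's lemma, hence weakly closed. The set $\mathcal K(0,1)$ is bounded, hence weakly compact. They therefore have a common point, and this point satisfies (3.1). $\square$

*Admissibility.* Here we follow Blyth [3] and Brown and Hwang [6]. The argument requires only that $\hat\theta$ have locally bounded risk. Let $\pi=h^2d\theta$, with $h$ of class $C^1$ and compactly supported. Integration by parts in (2.4) gives
$$\delta-\hat\theta=2J^{-1}\mathbb E_\pi[\nabla h(\theta)/h(\theta)\mid\mathcal F_T].\tag{5.14}$$
Hence every estimator $\xi$ satisfies
$$
\begin{aligned}
\int\big(\mathcal R(\theta,\hat\theta)-\mathcal R(\theta,\xi)\big)h(\theta)^2\,d\theta&\le\mathbb E_\pi[|\delta-\hat\theta|_Q^2]\\
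&\le4\int\mathbb E_\theta[|J^{-1}\nabla h(\theta)|_Q^2]\,d\theta.
\end{aligned}\tag{5.15}
$$
If the risk of $\hat\theta+g$ nowhere exceeds that of $\hat\theta$, then
$$\mathcal R(\theta,\hat\theta+g/2)\le\mathcal R(\theta,\hat\theta)-\tfrac14\mathbb E_\theta[|g|_Q^2].$$
Suppose that $\mathbb E_\pi[|\delta-\hat\theta|_Q^2]$ can be made arbitrarily small with $h=1$ on the unit ball. Then (5.15) forces $g=0$ a.s., so $\hat\theta$ is admissible.

PROOF OF THEOREM 3.1(ii) AND (iii). Under (2.3), the last term of (5.15) is at most $4\kappa^{-3}\int|\nabla h|^2$. For $p\le2$ this integral can be made arbitrarily small with $h=1$ on the unit ball, which proves (ii). For (iii), take $h=h_0(\cdot/r)$, with a fixed nonzero $h_0$ supported in $\{1\le|\theta|\le2\}$. $\square$

PROOF OF PROPOSITION 3.3. In both parts we take $d=p$ and $T=2$.

(i) Let $A_t=I$ on $[0,1]$ and $A_t=|X_1|^{p/2}I$ on $(1,2]$. Conditioning on $\mathcal F_1$ shows that $\mathbb E[L_T(\theta)]=1$. We have $J=(1+|X_1|^p)I$ and $Z\le|W_1|+|W_2-W_1|$, so the risk is bounded. Also,
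$$\mathbb E_\theta[(1+|X_1|^p)^{-2}]\le C(1+|\theta|)^{-2p}.$$
Take $h=h_0(\cdot/n)$ with $h_0=1$ on the unit ball. The last term of (5.15) is then $O(n^{-2})$, so $\hat\theta$ is admissible.

(ii) On $[0,1]$, let $A_t=\operatorname{diag}(1,0,0)$, and put $Y=X_1^1$ and $s_0=\exp(-4e^{|Y|})$. For $k=2,3$, define
$$B_s^k=X_{1+s}^k-X_1^k,\qquad\tau_k=\inf\{s\ge s_0:B_s^k=0\}\wedge1.$$
For $s\in(0,1]$, let $A_{1+s}=\operatorname{diag}(0,\mathbf 1_{\{s\le\tau_2\}},\mathbf 1_{\{s\le\tau_3\}})$. Then $J=\operatorname{diag}(1,\tau_2,\tau_3)$ and $\hat\theta_1=Y$. Moreover $\hat\theta_k=B_1^k\mathbf 1_{\{\tau_k=1\}}$ for $k=2,3$, so the risk is locally bounded.

By the arcsine law, $\mathbb P(\tau_k=1\mid Y)\le\sqrt{s_0}$. A change of measure and the Cauchy–Schwarz inequality give
$$\mathbb P_\theta(\tau_k=1\mid Y)\le\exp(\theta_k^2/2-e^{|Y|}).$$
Since $Y$ has law $N(\theta_1,1)$,
$$\int\mathbb P_\theta(\tau_k=1)\,d\theta_1\le\int\min\big(1,\exp(\theta_k^2/2-e^{|y|})\big)\,dy\le C\log(2+|\theta_k|).$$

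Take $h(\theta)=h_1(\theta_1)h_2(\theta_2,\theta_3)$, where $0\le h_1\le1$, $h_2$ is radial, and both equal $1$ on the unit ball. On $\{\tau_k<1\}$ the posterior is even in $\theta_k$, so $\delta_k=\hat\theta_k=0$. Using (5.14) for the first coordinate, and on $\{\tau_k=1\}$ for the other two, we obtain
$$\rho(\pi)\le4\int|h_1'|^2\int h_2^2+C\int_{\mathbb R^2}|\nabla h_2(y)|^2\log(2+|y|)\,dy.$$
Since $\int_2^\infty dr/(r\log r)=\infty$, the second term can be made arbitrarily small by the choice of $h_2$. The first term can then be made arbitrarily small by the choice of $h_1$. $\square$

*Explicit estimators.*

PROOF OF THEOREM 3.4. For a square-integrable statistic $G$ and $\beta>0$, the bound $JQ^{-1}J\le I$ gives
$$\mathcal R(\theta,\hat\theta-\beta Q^{-1}JG)-\mathcal R(\theta,\hat\theta)\le-2\beta\,\mathbb E_\theta[G\cdot M_T]+\beta^2\,\mathbb E_\theta[|G|^2].\tag{5.16}$$

(i) The map $v\mapsto L_T(\theta+v)/L_T(\theta)$ is differentiable at $0$ in $L^2(\mathbb P_\theta)$, with derivative $M_T$. For $G=Y/|Y|^2$ it follows that
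$$\mathbb E_\theta[G\cdot M_T]=\operatorname{div}_\theta\mathbb E_\theta[G]=(p-2)\,\mathbb E_\theta[|Y|^{-2}].$$
The risk bound now follows from (5.16) with $\beta=p-2$.

If $J_t$ is diagonal, let $\sigma_k$ be the first time at which $J_t^{kk}=\kappa$, and put $Y_k=S^k_{\sigma_k}/\kappa$. Then $Y_k-\theta_k=M^k_{\sigma_k}/\kappa$. The stopped martingales $M^k_{\cdot\wedge\sigma_k}$ are orthogonal, and each has terminal bracket $\kappa$. The associated complex exponential martingales show that $Y$ has law $N(\theta,I/\kappa)$.

(ii) Let $r\ge1$, $g(y)=y/(r^2+|y|^2)$, $w=(r^2+|\theta|^2)^{-1}$ and $z=\hat\theta-\theta$. The second derivatives of $g$ and the gradient of $(r^2+|y|^2)^{-1}$ are bounded by
$$C(r^2+|y|^2)^{-3/2}\le Cw^{3/2}(1+|y-\theta|)^3.$$
Taylor's formula, (5.1) and $\mathbb E_\theta[M_T]=0$ give $\mathbb E_\theta[|g(\hat\theta)|^2]\le w+Cw^{3/2}$ and
$$\mathbb E_\theta[g(\hat\theta)\cdot M_T]\ge w\,\mathbb E_\theta[z\cdot M_T]-2w^2\,\mathbb E_\theta[(\theta\cdot z)(\theta\cdot M_T)]-Cw^{3/2}.$$
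Now $\mathbb E_\theta[z\cdot M_T]\ge\mathbb E_\theta[|M_T|^2]\ge\kappa p$. Also $\mathbb E_\theta[|z|^2]\le p/\kappa^2$ and $\mathbb E_\theta[(\theta\cdot M_T)^2]\le|\theta|^2$. Hence
$$\mathbb E_\theta[g(\hat\theta)\cdot M_T]\ge\beta w-Cw^{3/2}.$$
The right-hand side of (5.16) is therefore at most $-\beta^2w+Cw^{3/2}$. Since $w\le r^{-2}$, this is at most $-\beta^2w/2$ for large $r$. $\square$

*Unknown feedback.*

PROOF OF THEOREM 3.5. We use Föllmer's theorem [7, 11]: every probability with finite relative entropy with respect to the Wiener measure is of the form $\mathbb P_u$ for some adapted drift $u$.

Let $g_0$ belong to the support of the law of $\xi-X$ under $\mathbb P$, and let $\varepsilon>0$. The event $E=\{\|\xi-X-g_0\|<\varepsilon\}$ has positive probability. Thus $\mathbb P(\cdot\mid E)$ has finite relative entropy, and equals $\mathbb P_u$ for some $u$. Under $\mathbb P_u$, the process $X-u$ is a Brownian motion and $E$ holds almost surely. Therefore
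$$\mathbb E_u[\|\xi-u\|^2]^{1/2}\ge\mathbb E_u[\|X-u+g_0\|^2]^{1/2}-\varepsilon=(\mathcal R_0+\|g_0\|^2)^{1/2}-\varepsilon.$$
It remains to let $\varepsilon\to0$ and take the supremum over $g_0$. $\square$
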